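# Symmetries of Surfaces in $\mathbb P_3$ with Maximal Picard Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex projective surface has maximal Picard number if $\rho=h^{1,1}$. It is an old question whether this can happen for surfaces of large degree in $\mathbb P_3$. The known examples of degrees five and six are obtained from large symmetry groups. We show that a surface of degree $d\ge5$ with at most rational double points and maximal Picard number has at most $C\cdot d$ symmetries, where $C$ is an absolute constant. The same holds, with a constant depending on $k$, if $\rho\ge h^{1,1}-k$. In particular, there are only finitely many degrees in which the surfaces invariant under some finite group form a pencil containing such a surface.

**Contents.** 0 Introduction. 1 Notations and conventions. 2 Fixpoints. 3 Roots of unity. 4 The symmetry group. 5 Pencils of symmetric surfaces. 6 Comments. 7 References.

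## 0 Introduction

The purpose of this note is to show that a surface of large degree in $\mathbb P_3$ cannot have both many symmetries and maximal Picard number. Let $X\subset\mathbb P_3$ be a surface of degree $d$ with at most rational double points. On its minimal resolution the Lefschetz bound reads
$$\rho\le h^{1,1}=\tfrac13(2d^3-6d^2+7d).$$
The question for which $d$ equality can hold goes back to Shioda [Sh] and Persson [P]. It was taken up again by Beauville [Be]. As far as we know, the situation is this:

| $d$ | $h^{1,1}$ | surfaces with $\rho=h^{1,1}$ |
|---|---|---|
| $4$ | $20$ | infinitely many |
| $5$ | $45$ | an example with double points [Sch]; the smooth record is $\rho=43$ [YZ] |
| $6$ | $86$ | e.g. the Fermat sextic [Be] |
| $\ge7$ | | no example known |

The usual way to force a large Picard number is to impose a large finite group. Barth and Sarti [BS] start from the three pencils of surfaces of degrees $6,8,12$ with bipolyhedral symmetry [S]. They obtain quotient K3-surfaces with Picard numbers $19$ and $20$. Bonnafé and Sarti [BoS] extend this to complex reflection groups. The quintic of [Sch] and the Fermat sextic owe their Picard numbers to groups of diagonal matrices.

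There is no shortage of symmetric surfaces in large degree: the order of the group can be as large as $24d^3$. Negative results have been available for equations of special shape, such as those studied in [Sh], the Fermat surfaces [Be], and the surfaces defined by four monomials [H]. We make no assumption on the equation or on the group, and prove in sect. 4:

*If $d\ge5$ and $\rho\ge h^{1,1}-k$, then the symmetry group of $X$ has order at most $C(k)\cdot d$. It contains a cyclic subgroup of index at most $C(k)$.*

In sect. 5 we deduce that for large $d$ such a surface moves, together with its group, in a linear system whose dimension grows at least like $d^2$. So in large degree no pencil of the kind used in [BS] contains a surface with maximal or nearly maximal Picard number.

The starting point is Shioda's observation [Sh] that the transcendental part of $H^2$ is a representation defined over $\mathbb Q$. In sect. 2 we write its character as a sum over the fixpoints of a symmetry. The number of terms in this sum does not depend on $d$. In sect. 3 a theorem of Mann [M] turns the rationality of the sum into an identity on a torus. This identity forces a pole to cancel, and in sect. 4 we show that this bounds the order of the symmetry.

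We do not settle the question for surfaces with few or no symmetries.

## 1 Notations and conventions

We work over $\mathbb C$. Throughout, $X:F=0$ is a surface of degree $d\ge5$ with at most rational double points, and $Y$ is its minimal resolution. We put
$$\delta(X):=h^{1,1}(Y)-\rho(Y).$$
By $G\subset PGL(4)$ we denote the group of all projectivities preserving $X$. It acts on $Y$. It is finite, because $Y$ is of general type.

By $D\subset PGL(4)$ we denote the torus of diagonal projectivities $\mathrm{diag}(\lambda_0,\dots,\lambda_3)$. It has the characters
$$t_{ij}:=\lambda_i/\lambda_j .$$
Its Lie algebra consists of the vectors $w=(w_0,\dots,w_3)$ modulo multiples of $(1,1,1,1)$. Subtori are always connected.

For $g\in G$ let $\psi(g)$ be the trace of $g^*$ on $H^{2,0}(Y)$. Let $T\subset H^2(Y,\mathbb Q)$ be the orthogonal complement of $NS(Y)$. Then
$$T\otimes\mathbb C=H^{2,0}\oplus T^{1,1}\oplus H^{0,2},\qquad \dim T^{1,1}=\delta:=\delta(X).$$
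The trace of $g^*$ on $T$ is rational. So, if $\eta_1,\dots,\eta_\delta$ are the eigenvalues of $g^*$ on $T^{1,1}$, we have
$$\psi(g)+\overline{\psi(g)}+\eta_1+\dots+\eta_\delta\in\mathbb Q. \tag{1}$$

## 2 Fixpoints

In this section we express $\psi(g)$ by data attached to the fixpoints of $g$. The formula is a form of the holomorphic Lefschetz formula [AB]. We derive it directly, so as to include double points.

Let $1\ne g\in G$. Choose coordinates such that
$$g^*x_j=\lambda_jx_j,\qquad g^*F=\mu F.$$
Equality of eigenvalues divides $\{0,1,2,3\}$ into at least two blocks $I$. Each block defines a linear space of fixpoints
$$\mathbb P_I:\quad x_j=0\ \text{ for } j\notin I.$$
Let $k_I$ be the multiplicity of $X$ at the general point of $\mathbb P_I$. The surface has no point of multiplicity $\ge3$, is singular along no line, and contains no plane. Hence
$$k_I\le 3-|I|.$$
Now $F$ contains a monomial of degree exactly $k_I$ in the variables $x_j$, $j\notin I$. Let $a_{Ij}$ be the exponents of these variables. Write $\lambda_I:=\lambda_{\min I}$ and $t_{Ij}:=\lambda_I/\lambda_j$. The monomial is multiplied by $\mu$ under $g^*$, so
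$$\frac{\lambda_I^d}{\mu}=\nu_I(g),\qquad\text{where}\quad \nu_I:=\prod_{j\notin I}t_{Ij}^{a_{Ij}}. \tag{2}$$

**Definition 2.1** A *type* $\tau$ is a partition of $\{0,1,2,3\}$ into at least two blocks $I$, together with integers $a_{Ij}\ge0$ for $j\notin I$, such that $k_I:=\sum_j a_{Ij}\le3-|I|$. The data found above are called a *type of* $g$. A vector $w$ is *$\tau$-regular* if $w_i=w_j$ holds precisely when $i$ and $j$ lie in the same block.

There are finitely many types, and their list does not depend on $d$. For each type we define rational functions on $D$:
$$\Psi_{\tau,d}:=\sum_I\nu_I\cdot\operatorname{Res}_{u=1}\frac{u^{d-1}\,du}{(u-1)^{|I|}\prod_{j\notin I}(t_{Ij}u-1)},$$
$$\Psi^+_{\tau,d}(x):=\Psi_{\tau,d}(x)+\Psi_{\tau,d}(x^{-1}),\qquad \Delta_\tau:=\prod_I\prod_{j\notin I}(t_{Ij}-1)^3 .$$

**Lemma 2.1** *a) If $g$ has type $\tau$, then $\Delta_\tau(g)\neq0$ and $\psi(g)+\overline{\psi(g)}=\Psi^+_{\tau,d}(g)$.*

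*b) The product $\Delta_\tau\Psi^+_{\tau,d}$ is a $\mathbb Q$-linear combination of characters of $D$. These characters belong to a finite set independent of $d$.*

Proof. a) The first claim is clear. Rational double points impose no adjunction conditions. So $H^{2,0}(Y)$ consists of the residues of the forms $P\Omega/F$, where $\deg P=d-4$ and $\Omega$ is the standard generator of $K_{\mathbb P_3}(4)$. The trace of $g^*$ on polynomials of degree $m$ is the sum of all finite residues of
$$\frac{z^{m+3}\,dz}{\prod_j(z-\lambda_j)}. \tag{3}$$
The form $\Omega/F$ is multiplied by $\lambda_0\lambda_1\lambda_2\lambda_3/\mu$. This gives
$$\psi(g)=\sum_I\operatorname{Res}_{z=\lambda_I}\frac{z^{d-1}\,dz}{\mu\prod_j(z/\lambda_j-1)}.$$
Substituting $z=\lambda_Iu$ and using (2), we find $\psi(g)=\Psi_{\tau,d}(g)$. The function $\Psi_{\tau,d}$ has rational coefficients, and the numbers $t_{ij}(g)$ are roots of unity. Hence $\overline{\psi(g)}=\Psi_{\tau,d}(g^{-1})$.

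b) Up to a rational factor, the residue belonging to $I$ is a derivative of order $|I|-1\le2$ of
$$u^{d-1}\prod_{j\notin I}(t_{Ij}u-1)^{-1}$$
at $u=1$. Each factor occurs in the denominator at most to the third power, and $d$ enters only the coefficients. The same holds after inverting all $t_{Ij}$, because $t^{-1}-1=-t^{-1}(t-1)$. ∎

Next we compute the pole of $\Psi^+_{\tau,d}$ at the unit element of $D$. For $\tau$-regular $w$ let $w_I$ be the common value of the $w_i$, $i\in I$. Put
$$p(z):=\prod_{j=0}^3(z-w_j),\qquad n_I:=\sum_{j\notin I}a_{Ij}(w_I-w_j),$$
$$\Phi_{\tau,d}(w):=\sum_I\operatorname{Res}_{z=w_I}\frac{d\cdot(z-w_I)+n_I}{p(z)}\,dz .$$

**Lemma 2.2** *For $\tau$-regular $w$ and $s\to0$ we have*
$$\Psi^+_{\tau,d}(\exp sw)=2\,\Phi_{\tau,d}(w)\,s^{-2}+O(s^{-1}).$$

Proof. In the term belonging to $I$ substitute $u=e^{s(z-w_I)}$. The term becomes
$$\operatorname{Res}_{z=w_I}\frac{s\cdot\exp\big(s\,(d\cdot(z-w_I)+n_I)\big)}{\prod_j\big(e^{s(z-w_j)}-1\big)}\,dz.$$
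On a small fixed circle about $w_I$ the integrand equals
$$\frac{1}{s^3p(z)}+\frac{d\cdot(z-w_I)+n_I-\frac12\sum_j(z-w_j)}{s^2\,p(z)}+O(s^{-1}).$$
The functions $1/p(z)$ and $\sum_j(z-w_j)/p(z)$ do not depend on $I$. They vanish at infinity to order at least two, so for each of them the residues add up to zero. This leaves
$$\Psi_{\tau,d}(\exp sw)=\Phi_{\tau,d}(w)s^{-2}+O(s^{-1}).$$
Now add the same expansion for $-s$. ∎

Evaluating the residues, we find:

| blocks | $w$ | $\Phi_{\tau,d}(w)$ |
|---|---|---|
| $012,\ 3$ | $(0,0,0,a)$ | $(k_3-d)/a^2$ |
| $01,\ 23$ | $(0,0,a,a)$ | $2(d-k_{01}-k_{23})/a^2$ |
| $01,\ 2,\ 3$ | $(0,0,a,b)$ | $d/(ab)+$ terms independent of $d$ |
| $0,\ 1,\ 2,\ 3$ | $(w_0,w_1,w_2,w_3)$ | $\sum_i n_i\big/\prod_{j\ne i}(w_i-w_j)$ |

In the first three rows, i.e. whenever there is a line of fixpoints, $\Phi_{\tau,d}(w)$ is a linear function of $d$ with non-zero slope.

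The first two rows already give a restriction valid in every degree.

**Proposition 2.1** *Assume $\delta(X)=0$. If $g\in G$ has exactly two distinct eigenvalues, then its order is $2,3,4$ or $6$.*

Proof. Let $I,J$ be the two blocks. Restrict $\Psi^+_{\tau,d}$ to the one-dimensional torus with these blocks, with coordinate $t=\lambda_I/\lambda_J$. The term of $\Psi_{\tau,d}$ belonging to $I$ is
$$t^{k_I}\operatorname{Res}_{u=1}\frac{u^{d-1}\,du}{(u-1)^{|I|}(tu-1)^{|J|}}.$$
Since $0\le k_I<|J|$, it has no pole at $t=0$ or $t=\infty$. The same is true for the term belonging to $J$.

So $\Psi^+_{\tau,d}\in\mathbb Q(t)$ is invariant under $t\mapsto t^{-1}$, and its only possible pole is $t=1$. By lemma 2.2,
$$\Psi^+_{\tau,d}=r+\frac{2\Phi}{t+t^{-1}-2}$$
with $r\in\mathbb Q$. Here $\Phi$ is the non-zero integer given by the table for $a=1$. By (1) the number $t(g)+t(g)^{-1}$ is rational, and the assertion follows. ∎

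For example, the surfaces of degree $12$ in [S], [BS] have a symmetry of order five with two skew lines of fixpoints. So none of them has maximal Picard number, not even the surface with $600$ nodes.

## 3 Roots of unity

In this section we spread the relation (1) from one symmetry to a torus. We use the following theorem of Mann [M, Theorem 1].

*Let $\sum_{i=1}^{l}c_i\zeta_i=0$ with non-zero rational numbers $c_i$ and roots of unity $\zeta_i$. Assume that no proper non-empty subsum vanishes. Then the order of each quotient $\zeta_i/\zeta_j$ divides the product of all primes $\le l$.*

It matters here that the conclusion does not depend on the coefficients, because ours depend on $d$. The next lemma is a variant of the standard passage from this theorem to torsion cosets, cf. [L].

**Lemma 3.1** *Let $E$ be a finite set of characters of a torus $\mathbb T$. There are an integer $N\geq1$ and a finite set of subtori of $\mathbb T$ with the following property. For each $\gamma\in\mathbb T$ of finite order there are a divisor $n$ of $N$ and a subtorus $\tilde S$ in this set such that*

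*i) $\gamma^n\in\tilde S$;*

*ii) each $\mathbb Q$-linear combination of characters in $E$ which vanishes at $\gamma^n$ vanishes on $\tilde S$.*

Proof. Let $E'$ be the set of quotients of two characters in $E$. Each subset of $E'$ defines a closed subgroup of $\mathbb T$, the intersection of the kernels. Our subtori are the identity components of these finitely many groups. Let $e$ be a common multiple of their numbers of components, and let $m$ be the product of all primes $\le|E|$. Put
$$b:=me,\qquad N:=b^{|E'|}e .$$

The sets
$$E'_j:=\{\chi\in E':\chi(\gamma^{b^j})=1\},\qquad j\ge0,$$
increase with $j$. So $E'_j=E'_{j+1}$ for some $j\le|E'|$. Let $\tilde S$ be the subtorus defined by $E'_j$, and put $n:=b^je$. Then i) holds.

A relation as in ii) splits into minimal vanishing subsums. Let $\chi,\chi'$ occur in the same subsum. By Mann's theorem $\chi/\chi'$ takes the value $1$ at $\gamma^{nm}=\gamma^{b^{j+1}}$. Hence $\chi/\chi'\in E'_{j+1}=E'_j$, and so $\chi=\chi'$ on $\tilde S$.

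On $\tilde S$ the subsum therefore is a constant multiple of one character. It vanishes at $\gamma^n\in\tilde S$, so this constant is zero. ∎

From now on we fix an integer $k\ge0$ and assume
$$\delta(X)\le k.$$
All constants, including those implied by the symbol $O$, depend on $k$ only.

**Proposition 3.1** *There are an integer $N\geq 1$ and a finite set $\mathcal S$ of subtori of $D$, both depending on $k$ only, with the following property. Let $g\in G$ be diagonal with $g^N\ne1$. Then there are a divisor $n$ of $N$ and a torus $S\in\mathcal S$ containing $h:=g^n$ such that, for a type $\tau$ of $h$,*

*a) the general vector in $\mathrm{Lie}(S)$ is $\tau$-regular;*

*b) $\Phi_{\tau,d}(w)=0$ for all $\tau$-regular $w\in\mathrm{Lie}(S)$.*

Proof. Let $\mathbb T:=D\times(\mathbb C^*)^k$, with coordinates $y_1,\dots,y_k$ on the second factor. Let $E$ consist of the trivial character, the $t_{ij}$, and all characters occurring in one of the functions
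$$\Delta_\tau,\qquad y_l\,\Delta_\tau,\qquad \Delta_\tau\Psi^+_{\tau,d}$$
for some $\tau,l,d$. By lemma 2.1 b) this set is finite. We take $N$ from lemma 3.1, and let $\mathcal S$ consist of the images in $D$ of the subtori given there.

Apply the lemma to
$$\gamma:=(g,\eta_1,\dots,\eta_k).$$
Here the $\eta_l$ are the eigenvalues of $g^*$ on $T^{1,1}$, filled up with ones if $\delta(X)<k$. We obtain $n$ and $\tilde S$. Let $S$ be the image of $\tilde S$ in $D$. It contains $h=g^n\ne1$.

a) By i) and ii), the function $t_{ij}-1$ vanishes on $S$ if and only if it vanishes at $h$. This is the assertion.

b) The eigenvalues of $h^*$ on $T^{1,1}$ are the $n$-th powers of those of $g^*$. By (1) and lemma 2.1 a) there is some $r\in\mathbb Q$ such that
$$\Delta_\tau\cdot\big(\Psi^+_{\tau,d}+y_1+\dots+y_k-r\big)$$
vanishes at $\gamma^n$. By ii) it vanishes on $\tilde S$.

Lift $w$ to a vector $(w,v_1,\dots,v_k)\in\mathrm{Lie}(\tilde S)$. For small $s\ne0$ we have $\Delta_\tau(\exp sw)\neq0$, and therefore
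$$\Psi^+_{\tau,d}(\exp sw)=r-e^{sv_1}-\dots-e^{sv_k}.$$
The right-hand side has no pole at $s=0$. So $\Phi_{\tau,d}(w)=0$ by lemma 2.2. ∎

## 4 The symmetry group

We first bound the orders of single symmetries. Each of them is diagonal in suitable coordinates, so proposition 3.1 applies to it.

### 4.1 Symmetries with a line of fixpoints

**Proposition 4.1** *There is a constant $d_0$ such that for $d\ge d_0$:*

*a) the element $h$ in proposition 3.1 has four distinct eigenvalues;*

*b) each $g\in G$ with a multiple eigenvalue satisfies $g^N=1$.*

Proof. a) Consider all pairs $(S,\tau)$ such that $S\in\mathcal S$, the type $\tau$ has at most three blocks, and $\mathrm{Lie}(S)$ contains a $\tau$-regular vector. For each pair fix one such vector $w$.

By the table in sect. 2, the equation $\Phi_{\tau,d}(w)=0$ holds for at most one integer $d$. There are finitely many pairs, so we may choose $d_0$ larger than all these integers. For $d\ge d_0$ none of the pairs can occur in proposition 3.1.

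b) If $g$ has a multiple eigenvalue, so has each power of $g$. Hence $g^N\ne1$ would contradict a). ∎

### 4.2 Symmetries with isolated fixpoints

Here $\Phi_{\tau,d}$ does not depend on $d$, and it may well vanish. We use its vanishing to produce a power of the symmetry which has a line of fixpoints.

**Lemma 4.1** *Among the six lines joining pairs of four distinct, non-collinear points in a real affine space, there is one whose direction differs from the directions of the other five.*

Proof. If three of the points are collinear, join the fourth point to one of them. Otherwise only lines belonging to complementary pairs can be parallel. If this happens for two of the three ways to split the points into pairs, the points form a parallelogram. Then take a diagonal. ∎

**Proposition 4.2** *After enlarging $d_0$, there is a constant $C_1$ such that for $d\ge d_0$ each $g\in G$ has order at most $C_1d$.*

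Proof. We may assume $g^N\ne1$. Let $h=g^n$, $S$ and $\tau$ be as in proposition 3.1. Since $n\le N$, it suffices to bound the order of $h$. By proposition 4.1 the eigenvalues of $h$ are distinct. We distinguish two cases.

*Case 1: $\dim S=1$.* Write $S=\{\mathrm{diag}(t^{w_0},\dots,t^{w_3})\}$ with integers $w_j$ depending on $S$ only. Let $h$ belong to the parameter $t_0$.

The group $G$ is finite, so $S$ does not preserve $X$. Hence $F$ contains two monomials with different $w$-weights. Their difference $q$ satisfies
$$0<|q|\le d\cdot\max|w_i-w_j|.$$
Since $h$ preserves $X$, we have $t_0^q=1$. So $h$ has order $O(d)$.

*Case 2: $\dim S\ge2$.* The four linear forms $w_i-w_0$ on $\mathrm{Lie}(S)$ are points in the character lattice of $S$. They are distinct by proposition 3.1 a). They are not collinear, because they span the dual space of $\mathrm{Lie}(S)$. By lemma 4.1 we may assume that $w_0-w_1$ is proportional to none of the other five differences.

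By proposition 3.1 b) we have on $\mathrm{Lie}(S)$ the identity of rational functions
$$\sum_{i=0}^3\frac{n_i}{\prod_{j\ne i}(w_i-w_j)}=0.$$
Multiply it by $w_0-w_1$ and restrict it to the hyperplane $w_0=w_1$. No other difference vanishes identically there. The terms with $i=2,3$ drop out, and we are left with
$$\frac{n_0-n_1}{(w_0-w_2)(w_0-w_3)}=0 .$$
So the linear form $n_0-n_1$ vanishes on this hyperplane. Both $n_0-n_1$ and $w_0-w_1$ lie in the character lattice. Hence
$$b\,(n_0-n_1)=a\,(w_0-w_1)$$
with integers $a$ and $b>0$, which depend on the pair $(S,\tau)$ only. We enlarge $d_0$ so that $d_0>a/b$ for all these finitely many fractions.

The form $n_i$ is the differential of the character $\nu_i$, and $S$ is connected. So on $S$ we have
$$(\nu_0/\nu_1)^b=t_{01}^a.$$
On the other hand, (2) gives $(\nu_0/\nu_1)(h)=t_{01}(h)^d$. Together these imply
$$t_{01}(h)^{bd-a}=1.$$
Thus $h^{bd-a}$ has a multiple eigenvalue. By proposition 4.1 b) the order of $h$ divides the positive integer $N(bd-a)=O(d)$. ∎

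### 4.3 The order of the group

**Theorem 4.1** *For each $k\ge0$ there is a constant $C(k)$ with the following property. Let $X\subset\mathbb P_3$ be a surface of degree $d\ge5$ with at most rational double points, whose minimal resolution satisfies $\rho\ge h^{1,1}-k$. Then its symmetry group $G$ has order*
$$|G|\le C(k)\cdot d,$$
*and $G$ contains a cyclic subgroup of index at most $C(k)$.*

Proof. By Jordan's theorem [CR, §36] there is an absolute constant $J$ such that each finite subgroup of $SL(4,\mathbb C)$ has an abelian subgroup of index at most $J$. Apply this to the preimage of $G$. In suitable coordinates we obtain a subgroup $A\subset G\cap D$ of index at most $J$ in $G$.

a) $d\ge d_0$. Consider the character $t_{01}:A\to\mathbb C^*$. Its kernel lies in a two-dimensional torus. By proposition 4.1 b) the kernel is annihilated by $N$, so its order is at most $N^2$.

The image is cyclic. Choose $g\in A$ mapping onto a generator. Then $\langle g\rangle$ has index at most $JN^2$ in $G$. By proposition 4.2 its order is at most $C_1d$.

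b) $d<d_0$. Since $G\cap D$ is finite, $F$ contains four monomials whose exponent vectors are affinely independent. The subgroup of $D$ acting on these four monomials by equal factors contains $A$. Its order is the normalized volume of the tetrahedron spanned by the exponent vectors, which is at most $d^3$. So $|G|\le Jd_0^3$. ∎

## 5 Pencils of symmetric surfaces

Let $V$ be the space of all polynomials of degree $d$ which transform under $G$ with the same factors as $F$. For the surfaces of [S] and [BS], the corresponding space for the bipolyhedral group has dimension two.

**Theorem 5.1** *For each $k\geq0$ there are constants $c(k)>0$ and $d_1(k)$ such that $\delta(X)\le k$ and $d\ge d_1(k)$ imply*
$$\dim V\ge c(k)\cdot d^2.$$

Proof. Assume $d\geq d_0$. For $g\in G$ let $\theta(g)$ be the trace of $g^*$ on polynomials of degree $d$, divided by $\mu$. Then
$$|G|\cdot\dim V=\binom{d+3}{3}+\sum_{g\ne1}\mathrm{Re}\,\theta(g).$$
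By (2) and (3) we have for $g\ne1$
$$\theta(g)=\sum_I\nu_I(g)\operatorname{Res}_{u=1}\frac{u^{d+3}\,du}{\prod_j(u-\lambda_j/\lambda_I)}.$$

a) *Elements with a multiple eigenvalue.* Their orders divide $N$. If there is no triple eigenvalue, the formula gives $\theta(g)=O(d)$. If the eigenvalues are $1,1,1,\zeta$, then $\nu_I=1$ for the large block, and
$$\mathrm{Re}\,\theta(g)=\mathrm{Re}\,\frac{d^2}{2(1-\zeta)}+O(d)=\frac{d^2}4+O(d).$$
By theorem 4.1 these elements together contribute at least $-O(d^2)$.

b) *Elements with distinct eigenvalues.* Formula (3) for $m=0$ gives $\sum_i1/\prod_{j\ne i}(1-t_{ji})=1$. So
$$\theta(g)=1+\sum_i\frac{\nu_i(g)-1}{\prod_{j\ne i}(1-t_{ji}(g))}.$$
We have $|\nu_i(g)-1|\le\sum_ja_{ij}|t_{ij}(g)-1|$ with $\sum_ja_{ij}\le2$. Hence
$$|\theta(g)|\le1+8\sum_{i<j}|t_{ij}(g)-1|^{-2}.$$

Let $g$ have order $n$. The sum of $|\zeta-1|^{-2}$ over the $l$-th roots of unity $\zeta\neq1$ equals $(l^2-1)/12$. So the sum of $|t_{ij}-1|^{-2}$ over the generators of $\langle g\rangle$ is at most $n^2/12$. The sum of $|\theta|$ over these generators is then at most $5n^2$.

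There are $\varphi(n)\ge\sqrt{n/2}$ generators, and $n\le C_1d$. So the mean value of $|\theta|$ on them is $O(d^{3/2})$. Grouping the elements by the cyclic subgroups they generate, we find that their total contribution is $O(|G|\,d^{3/2})=O(d^{5/2})$.

Altogether $|G|\cdot\dim V\ge d^3/6-O(d^{5/2})$. The assertion follows from theorem 4.1. ∎

Passing to a subgroup of $G$ can only enlarge $V$. So we have:

**Corollary 5.1** *Fix $k$ and $r$. For large $d$ the following holds. If the semi-invariants of degree $d$, for a given character of a finite subgroup of $GL(4,\mathbb C)$, define a linear system of dimension at most $r$, then each member $X$ with at most rational double points has $\delta(X)>k$.*

There is a standard sufficient condition for maximality, see [Be]: if the representations of $G$ on $H^{2,0}$ and $H^{1,1}$ have no common irreducible factor, then $\rho=h^{1,1}$.

**Corollary 5.2** *This condition holds for smooth surfaces in $\mathbb P_3$ of only finitely many degrees.*

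Proof. Assume that it holds for $X$. Then $\delta(X)=0$, so for large $d$ we have $\dim V>16$.

Let $R$ be the Jacobian ring of $F$. The Jacobian ideal has dimension at most $16$ in degree $d$. So some $Q\in V$ is non-zero in $R_d$. By Macaulay's theorem the pairing $R_d\times R_{3d-8}\to R_{4d-8}$ is perfect. Hence $Q\cdot R_{d-4}\ne0$.

Under Griffiths' identifications $H^{2,0}\simeq R_{d-4}$ and $H^{1,1}_{prim}\simeq R_{2d-4}$ (see [V, ch. 6]), multiplication by $Q$ is the map
$$\operatorname{Res}\frac{P\Omega}{F}\mapsto\operatorname{Res}\frac{PQ\Omega}{F^2}.$$
It is non-zero, and it is $G$-equivariant because $Q/F$ is $G$-invariant. This is a contradiction. ∎

## 6 Comments

1) We do not know whether the degree of a surface with $\delta(X)=0$ is bounded. By theorem 4.1, an example of large degree would have a symmetry group which is small and almost cyclic. By corollary 5.2, its maximality could not be proved by the usual comparison of characters, at least if it is smooth.

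2) The linear bound is the best that relation (1) can give. Let $d$ be a prime and $\zeta$ a primitive $d$-th root of unity. The group generated by $\mathrm{diag}(1,\zeta,\zeta^2,\zeta^3)$ acts freely on the Fermat surface and on its small invariant deformations. All its elements $g\neq1$ have the rational trace $\psi(g)=-1$.

3) The constants are effectively computable, but lemma 3.1 makes them very large. So theorem 4.1 says nothing about a given small degree. In particular, it does not decide whether there is a smooth quintic with $\rho=45$.

4) Proposition 2.1 excludes the bipolyhedral pencil of degree $12$. It does not exclude the pencils of degrees $6$ and $8$. It would be interesting to know whether they contain surfaces with maximal Picard number.
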